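\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\dk}{\delta_{\mathrm{KKT}}}
\newcommand{\dopt}{\delta_{\mathrm{opt}}}
\DeclareMathOperator{\diag}{diag}

\title{On the collapse of two-layer networks in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient flow on a two-layer leaky ReLU network converges in direction to a KKT point of a non-convex margin maximization problem.
For nearly orthogonal data, this point is known to have only two distinct neurons and a linear decision boundary.
For $n$ Gaussian examples, however, near-orthogonality requires dimension $d\gtrsim n^2\log n$.
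We show that the collapse to two neurons occurs at $d\asymp n\log n$.
By extending the leave-one-out analysis of support vector proliferation to networks, we (1) prove that the KKT point is unique and collapsed at this scale, for anisotropic sub-Gaussian data and every width, and (2) find the exact thresholds for Gaussian data, with matching converses.
In particular, the threshold for the minimum-norm ReLU network to have exactly two neurons is $d=n\log n$.
\end{abstract}

\section{Introduction}

Two-layer networks with the activation $\phi(t)=\max\{t,\gamma t\}$ are among the simplest non-linear models in which the implicit bias of gradient methods is studied.
Such a network computes $f(x)=\sum_{j=1}^m a_j\phi(w_j^\T x)$.
Suppose its first layer $W=(w_1,\dots,w_m)$ is trained by gradient flow with the logistic loss on examples $(x_1,y_1),\dots,(x_n,y_n)\in\R^d\times\{-1,+1\}$.
Once the loss is small, the direction of $W$ converges to that of a Karush--Kuhn--Tucker (KKT) point of the following problem~\cite{LL,JT}:
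\begin{equation}\label{eq:P}
 \min_W\ \tfrac12\|W\|_F^2\qquad\text{subject to}\quad y_if(x_i)\ge1\quad\text{for all }i.
\end{equation}
For $\gamma=1$ this is the hard-margin support vector machine (SVM).
For $\gamma<1$ the problem is non-convex, and KKT points of such problems need not even be locally optimal~\cite{VSS}.
So the convergence theorem alone does not say which function is learned.

Frei, Vardi, Bartlett, Srebro and Hu~\cite{FVBSH} found a regime in which it does.
They assume that $\gamma>0$ and that the inputs have comparable norms and are nearly orthogonal:
\begin{equation}\label{eq:orth}
 \min_i\|x_i\|^2\ \gtrsim\ \gamma^{-3}\,n\max_{i\ne l}|x_i^\T x_l|.
\end{equation}
Then the KKT point is unique, it has two distinct neurons, every example lies on the margin, and the decision boundary is linear.
For isotropic Gaussian inputs, \eqref{eq:orth} means $d\gtrsim\gamma^{-6}n^2\log n$.
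This leaves open whether the collapse is a consequence of near-orthogonality or of overparameterization, and at what dimension it sets in.

For the linear SVM, the analogous question concerns when every example is a support vector.
Hsu, Muthukumar and Xu~\cite{HMX} showed that this event is equivalent to $n$ leave-one-out inequalities.
Each inequality tests one example against a vector that is independent of it, so a union bound gives a condition of order $n\log n$.
The obstacle to using this idea for networks is that there is no canonical solution from which to leave an example out.
A KKT point may a priori have any of exponentially many activation patterns, chosen after the data are seen.

In this paper, we overcome this obstacle and determine the dimension at which collapse occurs.
We apply the leave-one-out test to a single reference network, and prove deterministically that passing it excludes all other KKT points.
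This gives collapse under the same conditions that~\cite{HMX} require for the linear SVM.
For Gaussian data with $d\sim\delta n\log n$, we find two explicit constants $\dopt<\dk$ that separate three phases of wide networks.
Above $\dk$, the KKT point is unique and collapsed.
Between the two, the optimum is collapsed but there are spurious local minimizers.
Below $\dopt$, the optimum itself is not collapsed.

\subsection*{Related work}

Networks with two effective neurons arise for orthogonally separable data~\cite{PL}, symmetric separable data~\cite{LLWA}, orthogonal data~\cite{BPF} and whitened data~\cite{EP}.
These assumptions fail for generic high-dimensional samples.
Near-orthogonality, as in \eqref{eq:orth}, was used in~\cite{FVBS} to prove benign overfitting and in~\cite{KCG} to analyze gradient descent.
Hashimoto~\cite{Has} also covers mixtures with a strong signal, where alignment comes from the separation between the classes.
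Our results need no signal.

Karhadkar et al.~\cite{KGMMN} identify the requirement $d\gtrsim n^2\log n$ as a limitation of this literature.
They prove benign overfitting for the hinge loss with $d\gtrsim n$ by an approximate margin argument, which does not identify the network.
To our knowledge, neither collapse for random data with $d\ll n^2$ nor a converse at the scale $n\log n$ was known.

Support vector proliferation was discovered by Muthukumar et al.~\cite{MNS}, and its threshold for Gaussian data is $d=2n\log n$~\cite{ASH}.
Our overall strategy, the data model and the concentration bound for the Gram matrix come from~\cite{HMX}.
The reference network in Theorem~\ref{thm:general} is the one found in~\cite{FVBSH}.
Leave-one-out perturbation of non-linear equations is a familiar technique~\cite{EK,ZB}.
The Gaussian fields in our proofs are similar to those that govern the capacity of the Hopfield memory~\cite{MPRV}.

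\section{Setting}

\subsection{Network optimization problems}

Throughout, $0\le\gamma<1$, and $\gamma=0$ is the ReLU.
In \eqref{eq:P} the output weights $a_j$ are fixed and non-zero, and we scale them so that $\sum_ja_j^2=1$.
Put $\mu_j:=a_j^2$ and $\rho:=\sum_{j:a_j>0}\mu_j$.
We call $a$ \emph{balanced} if $\rho=1/2$, and \emph{uniform} if in addition all $\mu_j=1/m$.

A feasible $W$ is a \emph{KKT point} if there are $\alpha_i\ge0$ and $\sigma_{ij}\in\partial\phi(w_j^\T x_i)\subseteq[\gamma,1]$ with
\begin{equation}\label{eq:kkt}
 w_j=a_j\sum_{i}\alpha_i\sigma_{ij}y_ix_i\quad\text{for all }j,\qquad \alpha_i\,(y_if(x_i)-1)=0\quad\text{for all }i.
\end{equation}
Example $i$ is a \emph{support vector} if $\alpha_i>0$.

We also consider the problem in which both layers are optimized:
\begin{equation}\label{eq:J}
 \min_{a,W}\ \tfrac12\big(\|a\|^2+\|W\|_F^2\big)\qquad\text{subject to}\quad y_if(x_i)\ge1\quad\text{for all }i.
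\end{equation}
It describes training with vanishing weight decay~\cite{WLLM}.
At a KKT point or global minimizer of \eqref{eq:J}, a neuron with $a_j=0$ has $w_j=0$.
We discard such neurons and rescale to $(a/\|a\|,\|a\|W)$.
The result is a KKT point or global minimizer, respectively, of \eqref{eq:P}.

A network is \emph{collapsed} if $u_j:=w_j/a_j$ depends only on the sign of $a_j$.
Writing $u_\pm$ for the two values, we then have
\[
 f(x)=\phi(\rho\,u_+^\T x)-\phi(-(1-\rho)u_-^\T x).
\]
So $W$ has rank at most two.
If $\gamma>0$, then $\phi$ is strictly increasing, and $f(x)$ has the sign of the linear function $(\rho u_++(1-\rho)u_-)^\T x$.

\subsection{Data model}

\paragraph{General model.}
The pairs $(x_i,y_i)$ are independent, and $x_i=\diag(\lambda)^{1/2}z_i$ for a vector $\lambda\in\R^d$ with positive entries.
The entries of $z_i$ are independent, with mean zero, variance one, and $\mathbb E e^{sz_{ik}}\le e^{\nu s^2/2}$ for all $s$.
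The label $y_i$ may depend on $x_i$ in any way.
As in~\cite{HMX}, the effective dimensions are
\[
 d_2:=\|\lambda\|_1^2/\|\lambda\|_2^2\qquad\text{and}\qquad d_\infty:=\|\lambda\|_1/\|\lambda\|_\infty\le d_2 .
\]

\paragraph{Gaussian model.}
The pairs are iid with $x_i\sim N(0,I_d)$ and $\Pr(y_i=1)=1/2$.
The law of $y_i$ given $x_i$ depends only on the projection of $x_i$ onto a subspace of fixed dimension $k\ge0$.
This includes purely random labels, noisy halfspaces and multi-index models.
In this model we let $n\to\infty$ with $d/(n\log n)\to\delta\in(0,\infty]$.

\subsection{Additional notation}

Let $K_{il}:=x_i^\T x_l$ be the Gram matrix.
We write $\|\cdot\|$ for Euclidean and operator norms, and $|\cdot|$ for the Euclidean norm on $\R^2$.
On $\R^m$ we use the weighted norm $\|t\|_\mu^2:=\sum_j\mu_jt_j^2$ and its inner product.
For an $n\times m$ array with rows $t_i$, put $\|t\|_\mu^2:=\sum_i\|t_i\|_\mu^2$.
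The subscript $\setminus i$ removes example $i$.
The constants $C,c>0$ may change from line to line, and never depend on $n$, $d$ or $m$.
``With high probability'' (w.h.p.) means with probability tending to one.

\section{Main results}

We first give sufficient conditions for collapse, and then their converses.
After that we state the deterministic results behind them, and some consequences for training.
The proofs are in Section~\ref{sec:proofs}.

\subsection{Sufficient conditions}

\begin{theorem}\label{thm:general}
Let $0<\gamma<1$ and $n\ge2$.
There are $C,c>0$, depending only on $\gamma$, such that in the general model the following holds with probability at least
\[
 1-\exp\Big(-c\min\Big\{\frac{d_2}{\nu^2},\frac{d_\infty}{\nu}\Big\}+Cn\Big)-\exp\Big(-c\,\frac{d_\infty}{\nu n}+C\log n\Big).
\]
For every width $m$ and every $a$, problem \eqref{eq:P} has exactly one KKT point.
This point is collapsed, every example is a support vector, and $a_jy_iw_j^\T x_i>0$ for all $i,j$.
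Consequently, every KKT point of \eqref{eq:J} is collapsed as well.
\end{theorem}

For bounded $\nu$, the theorem needs only $d_\infty\ge Cn\log n$.
Condition \eqref{eq:orth} needs $d_2$ to be at least of order $n^2$ for Gaussian inputs.

In the Gaussian model we can find the exact constants.
Define
\[
 \dk:=\frac{(1-\gamma)^2}{\gamma^2}+\frac{(1-\gamma)^4}{(1+\gamma^2)^2},\qquad
 \dopt:=\frac{(1-\gamma)^2}{(1+\gamma)^2}\Big(1+\frac{4\gamma^4}{(1+\gamma^2)^2}\Big).
\]
We have $\dopt<\dk$ for $0<\gamma<1$, and $\dopt=1$ for the ReLU.

\begin{theorem}\label{thm:sharp}
In the Gaussian model, the following hold w.h.p., simultaneously for all widths $m\ge2$.
\begin{enumerate}
\item[(a)] If $\gamma>0$ and $\delta>\dk$, then for every balanced $a$, problem \eqref{eq:P} has exactly one KKT point, and it is collapsed.
\item[(b)] If $\gamma\ge0$ and $\delta>\dopt$, then for every balanced $a$, problem \eqref{eq:P} has exactly one global minimizer, and it is collapsed.
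Every global minimizer of \eqref{eq:J} is also collapsed.
\end{enumerate}
\end{theorem}

\subsection{Converse}

\begin{theorem}\label{thm:converse}
In the Gaussian model, there is $m_0=m_0(\gamma,\delta)$ such that the following hold w.h.p.
\begin{enumerate}
\item[(a)] If $\gamma\ge0$ and $\delta<\dopt$, then no global minimizer of \eqref{eq:J} with $m\ge3$ is collapsed.
The same is true of \eqref{eq:P} with uniform $a$ and $m\ge m_0$.
\item[(b)] If $\gamma>0$ and $\dopt<\delta<\dk$, then \eqref{eq:P} with uniform $a$ and $m\ge m_0$ has a KKT point that is a strict local minimizer, but is neither collapsed nor globally optimal.
\end{enumerate}
\end{theorem}

Global minimizers are KKT points~\cite{LL}, so neither constant in Theorem~\ref{thm:sharp} can be improved.
We make no claim at the two critical values of $\delta$, or for $d=o(n\log n)$.
Nor do we claim that gradient flow from a random initialization finds the local minimizer in part (b).

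\subsection{Deterministic equivalences}

Fix $\kappa>0$, and put $Q_{il}:=y_iy_lK_{il}/\kappa$ and $E:=Q-I$.
In this subsection we assume that $E\succeq0$.
The neurons of KKT points and global minimizers lie in the span of the inputs.
Such a network corresponds to a unique $n\times m$ array $\beta$, through $u_j=\kappa^{-1}\sum_i\beta_{ij}y_ix_i$.
Define
\[
 t:=Q\beta\qquad\text{and}\qquad h:=E\beta=t-\beta .
\]
Then $t_{ij}=y_iu_j^\T x_i$ is a signed pre-activation.
Up to the diagonal term $E_{ii}\beta_{ij}$, the entry $h_{ij}$ is the same pre-activation with example $i$ left out of the sum defining $u_j$.
We call $h_i\in\R^m$ the \emph{field} at example $i$.

For a given example $i$, let $J_1$ be the set of neurons with $a_jy_i>0$, and let $J_2$ be the rest.
Let $\rho_1,\rho_2$ be their total $\mu$-masses.
With $\psi(t):=\min\{t,\gamma t\}$, the margin $y_if(x_i)$ equals $F(t_i)$, where
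\[
 F(t):=\sum_{j\in J_1}\mu_j\phi(t_j)+\sum_{j\in J_2}\mu_j\psi(t_j).
\]
Let $\cM:=\{t\in\R^m:F(t)\ge1\}$.
A point $t\in\cM$ is a \emph{best response} to $h\in\R^m$ if it minimizes $\|t-h\|_\mu$ over $\cM$.
It is a \emph{stationary response} if there is $b\ge0$ with $b\,(F(t)-1)=0$ and $t_j=h_j+b\sigma_j$ for all $j$.
Here $\sigma_j$ is a subgradient of $\phi$ at $t_j$ for $j\in J_1$, and a supergradient of $\psi$ at $t_j$ for $j\in J_2$.
For $j\in J_2$, this equation has the unique solution
\[
 t_j=p(h_j,b),\qquad p(g,b):=\operatorname{median}\{g+\gamma b,\ 0,\ g+b\}.
\]
The function $p$ is non-decreasing and $1$-Lipschitz in each argument.

\begin{lemma}\label{lem:equiv}
A network is a KKT point of \eqref{eq:P} if and only if $t_i$ is a stationary response to $h_i$ for every $i$.
If it is a global minimizer, then $t_i$ is a best response to $h_i$ for every $i$.
\end{lemma}

For $j\in J_1$, the equation $t_j=h_j+b\sigma_j$ can have both a positive and a negative solution.
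This is what allows neurons of the same sign to differ.
The next lemma gives a test that rules it out.
We write a vector that is constant on $J_1$ and on $J_2$ as the pair of its two values, and we put $\bar\theta:=(1+\gamma)/2$.

\begin{lemma}\label{lem:stable}
Let $0<\tau<1$.
Let $h^*=(h_1^*,h_2^*)$ and $b^*\ge0$ satisfy $|h^*|,b^*\le1/\tau$, and put
\[
 t^*:=\big(h_1^*+b^*,\ p(h_2^*,b^*)\big),\qquad G(b):=\rho_1\phi(h_1^*+b)+\rho_2\psi(p(h_2^*,b)).
\]
Assume that $G(b^*)\ge1$, with equality if $b^*>0$.
There is $C_0=C_0(\tau,\gamma)$ such that, for every $h\in\R^m$, we have $\|t-t^*\|_\mu\le C_0\|h-h^*\|_\mu$ in each of the following cases.
\begin{enumerate}
\item[(a)] $t$ is a stationary response to $h$, $\gamma>0$, $h_1^*+\gamma b^*\ge\tau$, and $|G(b)-G(b^*)|\ge\tau|b-b^*|$ for all $b\ge0$.
\item[(b)] $t$ is a best response to $h$, and $h_1^*+\bar\theta b^*\ge\tau$.
\end{enumerate}
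\end{lemma}

\begin{lemma}\label{lem:unique}
Let $\beta^*$ be a collapsed network whose rows $h_i^*$ and $t_i^*$ have the form in Lemma~\ref{lem:stable}, and suppose that $(C_0+1)\|E\|<1$.
If the hypotheses on $h^*$ and $b^*$ in case (a) hold at every example, then $\beta^*$ is the only KKT point of \eqref{eq:P}.
If those in case (b) hold at every example, then $\beta^*$ is the only global minimizer.
\end{lemma}

The test involves only two numbers per example, whatever the width.
No union bound over activation patterns is needed.

\subsection{Implications for training and generalization}

Consider gradient flow on $\sum_i\ell(y_if(x_i))$, where $\ell$ is the exponential or logistic loss.
We use the following result of Lyu and Li~\cite{LL} and Ji and Telgarsky~\cite{JT}.
If the total loss is below $\ell(0)$ at some time, then the parameters converge in direction to a KKT point of \eqref{eq:P}, or of \eqref{eq:J} if both layers are trained.

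\begin{corollary}\label{cor:flow}
In the event of Theorem~\ref{thm:general} or Theorem~\ref{thm:sharp}(a), gradient flow on the first layer converges in direction to the collapsed global minimizer from every initialization.
In the event of Theorem~\ref{thm:general}, gradient flow on both layers has a collapsed limit direction whenever the loss falls below $\ell(0)$.
\end{corollary}

The limiting network fits every label, and it can nevertheless generalize.

\begin{corollary}\label{cor:gen}
Let $\gamma>0$, let $a$ be balanced, and let $z_i\sim N(0,I_d)$ with $\lambda_1=\|\lambda\|_\infty$.
Let $y_i$ be the sign of $z_{i1}$, flipped independently with a fixed probability $\eta<1/2$.
Suppose that
\[
 d_\infty/(n\log n)\to\infty\qquad\text{and}\qquad d_\infty^2/(nd_2)\to0 .
\]
Then the error of the KKT point of \eqref{eq:P} on a fresh noiseless example tends to zero in probability.
\end{corollary}

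The bi-level ensemble of~\cite{MNS} has parameters $p>1$ and $q,r$ with $r<1$.
In it, $d=n^p$, $d_\infty\asymp n^{q+r}$ and $d_\infty^2/d_2\asymp n^{\max\{r,\,2q+2r-p\}}$.
Corollary~\ref{cor:gen} therefore covers the whole range $1-r<q<1-r+(p-1)/2$ in which~\cite{HMX} derive generalization of the linear SVM from support vector proliferation.
Condition \eqref{eq:orth} fails throughout this range when $p<2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemmas~\ref{lem:equiv}, \ref{lem:stable} and~\ref{lem:unique}}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Since $K$ is non-singular, the first equation in \eqref{eq:kkt} says that $\beta_{ij}=b_i\sigma_{ij}$, where $b_i:=\kappa\alpha_i$.
Also $w_j^\T x_i=a_jy_it_{ij}$, so the two conditions on $\sigma_{ij}$ agree.
As $\beta_i=t_i-h_i$, this proves the first claim.

For the second claim, write the objective in terms of the columns of $t$:
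\begin{equation}\label{eq:cost}
 \kappa\|W\|_F^2=\sum_j\mu_j\,t_{\cdot j}^\T Q^{-1}t_{\cdot j}.
\end{equation}
Replacing the row $t_i$ by another point $t'\in\cM$ preserves feasibility.
It changes \eqref{eq:cost} by
\[
 2\langle\beta_i,t'-t_i\rangle_\mu+(Q^{-1})_{ii}\|t'-t_i\|_\mu^2\ \le\ \|t'-h_i\|_\mu^2-\|t_i-h_i\|_\mu^2 ,
\]
where we used $(Q^{-1})_{ii}\le1$.
At a global minimizer the left side is non-negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
(a) Let $b$ be the multiplier of $t$.
Let $\Delta_j$ be the absolute value of the $j$th coordinate of $h-h^*$, and put $\Delta:=\|h-h^*\|_\mu\ge\sum_j\mu_j\Delta_j$.
Call a neuron $j\in J_1$ \emph{flipped} if $t_j\le0$.
An unflipped $j\in J_1$ has $t_j=h_j+b$.
A flipped one has $h_j+\gamma b\le0$, and therefore
\begin{equation}\label{eq:flip}
 \Delta_j\ge h_1^*+\gamma b\ge\tau+\gamma(b-b^*).
\end{equation}

We first bound $|b-b^*|$.
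Suppose that $b<b^*$, so that $G(b^*)=1$.
Since $t_j\le h_j+b$ on $J_1$, we have $1\le F(t)\le G(b)+\Delta$.

Suppose instead that $b>b^*$, so that $F(t)=1$.
For a flipped $j$, \eqref{eq:flip} gives $\Delta_j\ge\tau$ and $b\le b^*+\Delta_j/\gamma\le C\Delta_j$.
Hence every $j\in J_1$ satisfies
\[
 \phi(t_j)\ge t_j\ge h_1^*+b-C\Delta_j=\phi(h_1^*+b)-C\Delta_j .
\]
It follows that $G(b^*)\ge1=F(t)\ge G(b)-C\Delta$.

As $G$ is non-decreasing, both cases give $|G(b)-G(b^*)|\le C\Delta$.
So $|b-b^*|\le C\Delta$.
For every neuron that is not flipped, the $j$th coordinate of $t-t^*$ is at most $\Delta_j+|b-b^*|$ in absolute value.
For a flipped neuron the bound has an extra term $b^*$, and \eqref{eq:flip} gives $b^*\le1/\tau\le\tau^{-2}(\Delta_j+|b-b^*|)$.
Summing the squares proves (a).

(b) Assume for now only that $t_1^*>0$ and $h_1^*+\bar\theta b^*\ge0$.
Define
\[
 L_1(s):=(s-h_1^*)^2-2b^*\phi(s),\qquad L_2(s):=(s-h_2^*)^2-2b^*\psi(s).
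\]
Since $\psi$ is concave and $t_2^*$ minimizes $L_2$, we have $L_2(s)-L_2(t_2^*)\ge(s-t_2^*)^2$.
Write $s_-:=\max\{-s,0\}$.
The inequality $4t_1^*s_-\le(s-t_1^*)^2$ gives
\[
 L_1(s)-L_1(t_1^*)=(s-t_1^*)^2-2(1-\gamma)b^*s_-\ \ge\ \frac{h_1^*+\bar\theta b^*}{t_1^*}\,(s-t_1^*)^2 .
\]
Every $t\in\cM$ has $b^*(F(t)-F(t^*))\ge0$.
Summing over the neurons, we obtain
\begin{equation}\label{eq:growth}
 \|t-h^*\|_\mu^2-\|t^*-h^*\|_\mu^2\ \ge\ \frac{h_1^*+\bar\theta b^*}{t_1^*}\sum_{j\in J_1}\mu_j(t_j-t_1^*)^2+\sum_{j\in J_2}\mu_j(t_j-t_2^*)^2 .
\end{equation}
Under the hypothesis of (b), the right side is at least $\frac{\tau^2}2\|t-t^*\|_\mu^2$.
If $t$ is a best response to $h$, then $\|t-h\|_\mu\le\|t^*-h\|_\mu$, so the left side is at most $2\langle t-t^*,h-h^*\rangle_\mu$.
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
In both cases the first coordinate of each $t_i^*$ is positive, so $\beta^*$ is a KKT point by Lemma~\ref{lem:equiv}.
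In particular, \eqref{eq:P} is feasible and has a global minimizer.
Let $\beta$ be any KKT point in case (a), or any global minimizer in case (b).
By Lemmas~\ref{lem:equiv} and~\ref{lem:stable},
\[
 \|\beta-\beta^*\|_\mu\le\|t-t^*\|_\mu+\|h-h^*\|_\mu\le(C_0+1)\|E\|\,\|\beta-\beta^*\|_\mu .
\]
Hence $\beta=\beta^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

For $0<\epsilon\le1/3$, let $\cG$ be the event that $\|K-\|\lambda\|_1I\|\le\epsilon\|\lambda\|_1$, and take $\kappa:=(1-\epsilon)\|\lambda\|_1$.
On $\cG$ we have $0\preceq E\preceq3\epsilon I$.
By Lemma~\ref{lem:gram} in the appendix,
\begin{equation}\label{eq:G}
 \Pr(\cG^c)\le2\cdot9^n\exp\big(-c\min\{\epsilon^2d_2/\nu^2,\ \epsilon d_\infty/\nu\}\big).
\end{equation}

We identify a collapsed network with an $n\times2$ array, with one column for each sign of $a_j$.
Our reference networks are solutions of equations of the form
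\begin{equation}\label{eq:fix}
 \beta_i^*=\Psi_{y_i,\rho}(h_i^*)\quad\text{for all }i,\qquad h^*=E\beta^* .
\end{equation}
Here $\rho$ ranges over an interval in $[0,1]$.
For some $L\ge1$, the maps $\Psi_{y,\rho}:\R^2\to\R^2$ are $L$-Lipschitz and satisfy
\begin{equation}\label{eq:reg}
 |\Psi_{y,\rho}(0)|\le L,\qquad|\Psi_{y,\rho}(h)-\Psi_{y,\rho'}(h)|\le L|\rho-\rho'|(1+|h|).
\end{equation}
The next lemma is the leave-one-out step.
It compares $h_i^*$ with the explicit field
\[
 \bar h_i:=\sum_{l\ne i}Q_{il}\Psi_{y_l,\rho}(0).
\]

\begin{lemma}\label{lem:loo}
Let $\epsilon\le1/(12L)$ and $s>0$.
On $\cG$, equation \eqref{eq:fix} has a unique solution.
Except with probability $\Pr(\cG^c)+Cn^2\exp(-cs^2d_\infty/(\nu n))$, the event $\cG$ holds and, for all $i$ and $\rho$,
\[
 |\bar h_i|\le s+C\epsilon\qquad\text{and}\qquad|h_i^*-\bar h_i|\le C\epsilon(1+s).
\]
The constants depend only on $L$.
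\end{lemma}

\begin{proof}
On $\cG$ we have $L\|E\|\le1/4$.
So \eqref{eq:fix} is a contraction, and its solution has $\|\beta^*\|_F\le2L\sqrt n$.
Subtracting the equations for $\rho$ and $\rho'$ shows that $\beta^*$ changes by at most $C\sqrt n|\rho-\rho'|$.
Thus moving $\rho$ by $1/n$ changes each $h_i^*$ and $\bar h_i$ by at most $C\epsilon$, and it suffices to treat a grid of $n+1$ values of $\rho$.
Fix one of them, and fix $i$.

Let $\cG_i\supseteq\cG$ be the event that $0\preceq E_{\setminus i}\preceq3\epsilon I$.
On $\cG_i$, let $\beta^{(i)}$ solve \eqref{eq:fix} with example $i$ removed.
Let $\bar\beta$ be the array with rows $\Psi_{y_l,\rho}(0)$ for $l\ne i$.
The event $\cG_i$ and these two arrays are independent of $z_i$, and
\[
 \|\bar\beta\|_F\le L\sqrt n,\qquad\|\beta^{(i)}-\bar\beta\|_F\le6L^2\epsilon\sqrt n .
\]

Put $q:=(Q_{il})_{l\ne i}$, and let $g\in\R^{n-1}$ be determined by the other examples.
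Up to the sign $y_i$, the number $q^\T g$ equals $\kappa^{-1}x_i^\T\sum_{l\ne i}g_ly_lx_l$.
Conditionally on the other examples, the latter is sub-Gaussian with parameter at most
\[
 \nu\|\lambda\|_\infty\,g^\T Q_{\setminus i}\,g/\kappa\ \le\ 3\nu\|g\|^2/d_\infty\qquad\text{on }\cG_i .
\]
Apply this to the columns of $\bar\beta$ and of $\beta^{(i)}-\bar\beta$.
On $\cG_i$, except with probability $8\exp(-cs^2d_\infty/(\nu n))$, we get
\[
 |\bar h_i|=|q^\T\bar\beta|\le s\qquad\text{and}\qquad|q^\T(\beta^{(i)}-\bar\beta)|\le\epsilon s .
\]

It remains to put example $i$ back.
Since $\|q\|\le\|E\|$, subtracting the two fixed point equations gives
\[
 \|\beta^*_{\setminus i}-\beta^{(i)}\|_F\le\tfrac14\|\beta^*_{\setminus i}-\beta^{(i)}\|_F+\tfrac14|\beta_i^*| .
\]
So the left side is at most $|\beta_i^*|/3$.
From $h_i^*=E_{ii}\beta_i^*+q^\T\beta^*_{\setminus i}$ we deduce that
\[
 |h_i^*-q^\T\beta^{(i)}|\le\tfrac43\|E\|\,|\beta_i^*|\le4L\epsilon(1+|h_i^*|).
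\]
As $4L\epsilon\le1/3$, these bounds imply $|h_i^*-\bar h_i|\le C\epsilon(1+s)$.
A union bound over $i$ and the grid completes the proof.
\end{proof}

From now on we list the two coordinates at an example in the order $(J_1,J_2)$.
To prove the theorem, take $\rho\in[0,1]$ and
\begin{equation}\label{eq:affine}
 \Psi(h):=b(h)\cdot(1,\gamma),\qquad b(h):=\frac{1-\rho_1h_1-\gamma\rho_2h_2}{\rho_1+\gamma^2\rho_2}.
\end{equation}
The denominator lies in $[\gamma^2,1]$, so these maps satisfy the hypotheses of Lemma~\ref{lem:loo} with $L=L(\gamma)$.
Take $s=\gamma/8$, and let $\epsilon=\epsilon(\gamma)$ be small.
Then $|h_i^*|\le\gamma/4$ for all $i$ and $\rho$, with the probability stated in the theorem.

Fix an example and drop the index $i$.
Its multiplier $b^*=b(h^*)$ lies in $[3/4,\,5/(4\gamma^2)]$, so $h_1^*+\gamma b^*$ and $h_2^*+\gamma b^*$ are both at least $\gamma/2$.
Hence $t^*=h^*+\Psi(h^*)$ is positive and has the form in Lemma~\ref{lem:stable}, with $G(b^*)=1$.
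The function $G$ is non-decreasing, and on $[1/4,\infty)$ it is affine with slope at least $\gamma^2$.
Since $b^*\ge3/4$, it follows that $|G(b)-G(b^*)|\ge\frac23\gamma^2|b-b^*|$ for all $b\ge0$.

So case (a) of Lemma~\ref{lem:stable} holds with $\tau=\gamma^2/2$.
If $\epsilon$ is small enough that $3(C_0+1)\epsilon<1$, then Lemma~\ref{lem:unique} applies for every $m$ and $a$.
All multipliers and all $t^*_{ij}$ are positive, which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Near the threshold, some examples may not be support vectors, and some pre-activations may sit at the kink of $\phi$.
We therefore replace \eqref{eq:affine} by a convex projection.
For $\rho\in[1/4,3/4]$, define the convex set
\[
 \cC:=\Big\{t\in\R^m:\sum_{j\in J_1}\mu_jt_j+\sum_{j\in J_2}\mu_j\psi(t_j)\ge1\Big\}\subseteq\cM .
\]
The projection of $h$ onto $\cC$ has coordinates $h_j+b$ on $J_1$ and $p(h_j,b)$ on $J_2$, where $b\ge0$ is the least value that makes this point feasible.
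For a pair $h=(h_1,h_2)$, we denote the projection by $t^*(h)$ and its multiplier by $b(h)$.
Thus $b(h)$ is the least $b\ge0$ with
\[
 \Gamma(h,b):=\rho_1(h_1+b)+\rho_2\psi(p(h_2,b))\ge1 .
\]
The function $\Gamma$ has slope at least $1/4$ in $b$ and is Lipschitz in $h$.
Its derivative in $\rho$ is at most $2(|h|+b)$ in absolute value.
It follows that $b(h)\le C(1+|h|)$, and that $\Psi(h):=t^*(h)-h$ is Lipschitz and satisfies \eqref{eq:reg}.

Let $\beta^*$ be the corresponding solution of \eqref{eq:fix}, and take $\epsilon:=(\log n)^{-1/4}$.
Then $\cG$ holds w.h.p.\ by \eqref{eq:G}.
Put
\[
 T:=\frac2{1+\gamma^2}\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix},\qquad\cB(r):=\{T\xi:|\xi|\le r\}.
\]

\begin{lemma}\label{lem:cloud}
Let $\eta_n\to0$.
On an extension of the probability space, there are iid vectors $\zeta_i\sim N(0,\frac n{2d}I_2)$, independent of the labels, such that w.h.p.\ $h_i^*=T\zeta_i+o(1)$, uniformly over $i$ and $|\rho-1/2|\le\eta_n$.
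\end{lemma}

\begin{proof}
Lemma~\ref{lem:loo}, with $s$ a large constant, gives $h_i^*=\bar h_i+o(1)$.
Let $\xi_{i1}$ be the sum of $Q_{il}$ over the $l\ne i$ with $y_l=y_i$, and let $\xi_{i2}$ be the sum over the other class.
We have $\Psi(0)=\frac2{1+\gamma^2}(1,\gamma)+o(1)$, and the roles of $J_1$ and $J_2$ are exchanged between the classes.
Hence $\bar h_i=(T+o(1))\xi_i$.
It suffices to show that $\xi_i=\zeta_i+o(1)$, since $\max_i|\zeta_i|=O(1)$ w.h.p.

Rotate so that the labels depend only on the first $k$ coordinates.
W.h.p.\ these coordinates contribute $O(n\sqrt{\log n}/d)=o(1)$ to every $\xi_i$, so we discard them.
Condition on the labels, whose class sizes are $n_\pm=(1/2+o(1))n$.
The vectors $\tilde x_i:=y_ix_i$ are now iid standard Gaussian.
Let $S_\pm$ be their sums over the two classes.
For $y_i=y$, we may write
\[
 \tilde x_i=S_y/n_y+g_i-\bar g_y ,
\]
where the $g_i$ are iid standard Gaussian and independent of $S_\pm$, and $\bar g_y$ is their mean over class $y$.

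W.h.p.\ the Gram matrix of $S_+$ and $S_-$ is $\frac{nd}2(I+o(1))$.
Also $\bar g_y^\T S_\pm=o(d)$, and $\|\tilde x_i\|^2=(1+o(1))d$ for all $i$.
Therefore
\[
 \xi_i=\kappa^{-1}\big(\tilde x_i^\T S_y-\|\tilde x_i\|^2,\ \tilde x_i^\T S_{-y}\big)=\kappa^{-1}\big(g_i^\T S_y,\ g_i^\T S_{-y}\big)+o(1).
\]
Take $\zeta_i$ to be $\sqrt{n/(2d)}$ times the coordinates of $g_i$ in the Gram--Schmidt orthonormalization of $(S_y,S_{-y})$.
\end{proof}

We have $\Pr(|\zeta_i|>r)=e^{-dr^2/n}$.
The first moment method and Chebyshev's inequality for binomial variables give the following facts w.h.p.
\begin{enumerate}
\item[(F1)] If $\delta r^2>1$, then $|\zeta_i|\le r$ for all $i$.
\item[(F2)] If $\delta<\infty$, then at most $n^{1-\delta r^2+o(1)}$ examples have $|\zeta_i|>r$.
\item[(F3)] If $\delta|\zeta^\circ|^2<1$, then any fixed ball centered at $\zeta^\circ$ contains $\zeta_i$ for at least $n^{1-\delta|\zeta^\circ|^2-o(1)}$ positive examples.
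\end{enumerate}

Next we find the largest disc on which the tests of Lemma~\ref{lem:stable} are passed.
For $0<\theta\le\bar\theta$, put
\[
 \omega_\theta:=-\Big(\frac{1-\theta}\theta,\ \frac{\gamma(1+\gamma^2-2\theta)}{\theta(1+\gamma^2)}\Big).
\]
Substitution gives $|\omega_\gamma|^2=\dk$ and $|\omega_{\bar\theta}|^2=\dopt$.

\begin{lemma}\label{lem:geom}
Let $\rho=1/2$, $h=T\xi$, $b=b(h)$ and $\omega=\omega_\theta$.
\begin{enumerate}
\item[(i)] If $|\xi|<1/|\omega|$, then $h_1+\theta b>0$.
\item[(ii)] If $\xi=s\omega/|\omega|^2$ with $s\ge1$, then $h_1<0$ and $h_1+\theta b\le0$, with equality only for $s=1$, where it does hold.
\item[(iii)] If $|\xi|\le1/|\omega|$, then $h_1+b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H:=-h_1$.
Since $\Gamma$ is strictly increasing in $b$, we have $h_1+\theta b\le0$ if and only if $H\ge0$ and
\begin{equation}\label{eq:bad}
 2\Gamma(h,H/\theta)=\tfrac{1-\theta}\theta H+\psi\big(p(h_2,H/\theta)\big)\ge2 .
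\end{equation}
The $\psi$ term equals $\gamma(h_2+\gamma H/\theta)$ if $h_2+\gamma H/\theta\ge0$, and is at most zero otherwise.
In the first case, the expression in \eqref{eq:bad} equals $2\omega^\T\xi$.
In the second case, it is at most
\[
 \tfrac{1-\theta}\theta H=-\frac{2(1-\theta)}{\theta(1+\gamma^2)}(\xi_1+\gamma\xi_2)\le2|\omega||\xi| .
\]
This proves (i).

For (ii), put $A:=1-\theta$ and $B:=\gamma^2-\theta$.
On the ray through $\omega$, up to a common positive factor,
\[
 H=(1+2\gamma^2)A+\gamma^2B,\qquad h_2+\gamma H/\theta=\tfrac\gamma\theta\big((1+\gamma^2)A^2+AB+B^2\big)\ge0 .
\]
The expression for $H$ decreases in $\theta$, and at $\bar\theta$ it equals $(1-\gamma)(1+\gamma^2-2\gamma^3)/2>0$.
So $H>0$ and $\Gamma(h,H/\theta)=s$, which gives (ii).

For (iii), continuity and (i) give $h_1+\theta b\ge0$.
So $h_1+b\le0$ would force $h_1=b=0$.
Then \eqref{eq:bad} holds with $H=0$, which is possible only in the first case above.
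Hence $\omega^\T\xi\ge1$, and so $\xi=\omega/|\omega|^2$.
This contradicts $h_1=0$, by (ii).
\end{proof}

We also need to locate $\rho$ at the minimizers of \eqref{eq:J}.
The Cauchy--Schwarz inequality shows that $\min_{t\in\cM}\|t\|_\mu^2=1/(\rho_1+\gamma^2\rho_2)$.
By \eqref{eq:cost}, the minimum of $\kappa\|W\|_F^2$ in \eqref{eq:P} therefore lies between $V(\rho)/(1+3\epsilon)$ and $V(\rho)$, where
\[
 V(\rho):=\frac{n_+}{\rho+\gamma^2(1-\rho)}+\frac{n_-}{1-\rho+\gamma^2\rho}.
\]
A minimizer of \eqref{eq:J} minimizes $\|a\|\|W\|_F$, because rescaling the layers inversely leaves $f$ unchanged.
So it satisfies $V(\rho)\le(1+3\epsilon)V(1/2)$.
The two denominators have a constant sum, and they are equal only at $\rho=1/2$.
Since $n_\pm=(1/2+o(1))n$, there is a sequence $\eta_n\to0$ such that w.h.p.
\begin{equation}\label{eq:rho}
 |\rho-1/2|\le\eta_n\quad\text{at every global minimizer of \eqref{eq:J}, for every }m\ge2 .
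\end{equation}

We can now finish the proof.
Take $\theta=\gamma$ for part (a) and $\theta=\bar\theta$ for part (b).
By hypothesis, we can choose $r$ with $\delta^{-1/2}<r<1/|\omega_\theta|$.
By Lemma~\ref{lem:cloud} and (F1), w.h.p.\ every $h_i^*$ lies in the compact set $\cB(r)$.
By Lemma~\ref{lem:geom}(i) and continuity in $(h,\rho)$, there is a constant $\tau>0$ such that
\begin{equation}\label{eq:pass}
 h_{i1}^*+\theta\,b(h_i^*)\ge\tau\qquad\text{for all $i$ and all }|\rho-1/2|\le\eta_n .
\end{equation}
In part (a), the function $G$ has slope at least $\gamma/2$.
So, after decreasing $\tau$ if necessary, the relevant case of Lemma~\ref{lem:stable} holds at every example.
Since $\|E\|\to0$, Lemma~\ref{lem:unique} proves the claims about \eqref{eq:P}.
The claim about \eqref{eq:J} follows from \eqref{eq:rho}. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

We keep the notation of the preceding proof.

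\paragraph{Part (a).}
Put $\omega:=\omega_{\bar\theta}$ and $r_0:=1/|\omega|$, so that $\delta r_0^2<1$.
We show that a collapsed network with $|\rho-1/2|\le\eta_n$ is not a global minimizer of \eqref{eq:P} if some positive neuron has sufficiently small mass $\mu_0$.
This covers uniform $a$ with $m$ large.
It also covers \eqref{eq:J}.
Indeed, a collapsed minimizer satisfies \eqref{eq:rho}.
It can be rewritten with three neurons of masses $\mu_0$, $\rho-\mu_0$ and $1-\rho$, without changing $f$ or the objective.

\emph{Step 1: collapsed best responses just beyond the critical disc.}
We claim that there is $r_1>r_0$ such that, for $\rho$ near $1/2$ and $h\in\cB(r_1)$, every collapsed best response to $h$ equals $t^*(h)$.

A collapsed best response with $t_1\ge0$ lies in $\cC\subseteq\cM$, so it is the projection $t^*(h)$.
If the claim were false, passing to a limit would give $\rho=1/2$, a field $h\in\cB(r_0)$, and a pair $t\in\cM$ with $t_1\le0$ and $\|t-h\|_\mu\le\|t^*(h)-h\|_\mu$.
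By Lemma~\ref{lem:geom}, we have $t_1^*(h)>0$ and $h_1+\bar\theta b(h)\ge0$.
So \eqref{eq:growth} applies, and it forces $t_2=t_2^*(h)$.
If $b(h)>0$, then $F(t)<F(t^*(h))=1$, which is impossible.
If $b(h)=0$, then $t=h=t^*(h)$, which contradicts $t_1\le0$.

\emph{Step 2: an example that fails the test.}
Choose $r_0<r_2<r_3<r_1$ with $\delta r_2^2<1$, and put $\zeta^\circ:=r_2\omega/|\omega|$.
By Lemma~\ref{lem:geom}(ii), if $r_2$ is close enough to $r_0$, there are a constant $\tau>0$ and an open neighborhood $U\subseteq\cB(r_1)$ of $T\zeta^\circ$ such that
\begin{equation}\label{eq:fail}
 b(h)\ge\tau,\qquad h_1+b(h)\ge\tau,\qquad h_1+\bar\theta b(h)\le-\tau
\end{equation}
for all $h\in U$ and all $\rho$ near $1/2$.
Call an example \emph{far} if $|\zeta_i|>r_3$.
Call it a \emph{target} if it is positive and $\zeta_i$ lies in a fixed closed ball around $\zeta^\circ$ that $T$ maps into $U$.
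By (F2) and (F3), w.h.p.\ there are targets, and the number $N$ of far examples is negligible compared with their number.

Suppose that $\beta$ is a collapsed global minimizer.
By Lemma~\ref{lem:equiv}, each $t_i$ is a best response to $h_i$.
The fields $h_i^*$ are bounded, and $|t_i-h_i|\le C(1+|h_i|)$, so every example satisfies
\[
 |t_i-t_i^*|\le C\big(1+|h_i-h_i^*|\big).
\]
If $i$ is not far, the term $1$ can be dropped.
Indeed, either $h_i\in\cB(r_1)$, and then $t_i=t^*(h_i)$ by Step 1, or else $|h_i-h_i^*|\ge c$.
Therefore
\[
 \|\beta-\beta^*\|_F\le C\|h-h^*\|_F+C\sqrt N,\qquad\|h-h^*\|_F\le3\epsilon\|\beta-\beta^*\|_F .
\]
These inequalities give $\|h-h^*\|_F^2\le CN$.
So some target $i$ has $|h_i-h_i^*|=o(1)$.
For this example, $h_i\in U$ and $t_i=t^*(h_i)$.

\emph{Step 3: a better response.}
Drop the index $i$, and write $b=b(h)$.
Move the light neuron from $h_1+b$ to $h_1+\gamma b$, which is negative by \eqref{eq:fail}.
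This lowers $F$ by $\mu_0D$, where $D:=(1-\gamma)h_1+(1-\gamma^2)b$.
Restore $F$ by raising each other coordinate in $J_1$ by $\mu_0D/(\rho_1-\mu_0)$.
The squared distance to $h$ changes by
\[
 \mu_0\big((\gamma^2-1)b^2+2bD\big)+O(\mu_0^2)=2\mu_0(1-\gamma)\,b\,(h_1+\bar\theta b)+O(\mu_0^2).
\]
By \eqref{eq:fail}, this is negative once $\mu_0$ is below a constant depending on $\gamma$ and $\delta$.
So $t_i$ is not a best response, a contradiction.

\paragraph{Part (b).}
Since $\delta>\dopt$, \eqref{eq:pass} gives $h_{i1}^*+b(h_i^*)\ge\tau$ for every $i$.
Since $\delta<\dk$, Lemma~\ref{lem:geom}(ii) with $\theta=\gamma$ and (F3) give a positive example $i_0$ with
\[
 h_{i_01}^*+\gamma\,b(h_{i_0}^*)\le-\tau ,
\]
after decreasing the constant $\tau$ if necessary.

Fix a positive neuron $j_0$.
At example $i_0$ only, modify $\cC$ by replacing the term $\mu_{j_0}t_{j_0}$ with $\gamma\mu_{j_0}t_{j_0}$.
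The new set is still convex and contained in $\cM$.
The projection onto it has the same form as before, except that its $j_0$th coordinate is $h_{j_0}+\gamma b$.
At the field $h_{i_0}^*$, the modification changes the multiplier by $O(1/m)$, and hence the projection by $O(m^{-1/2})$ in $\|\cdot\|_\mu$.

Let $t'$ minimize the strictly convex function \eqref{eq:cost} subject to each row lying in its convex set, and let $\beta'$ and $h'$ be the corresponding arrays.
The optimality condition says that $t_i'$ is the projection of $h_i'$ onto its set.
A convex projection minus the identity is $1$-Lipschitz, so
\[
 \|\beta'-\beta^*\|_\mu\le3\epsilon\|\beta'-\beta^*\|_\mu+Cm^{-1/2}.
\]
Thus $\|h'-h^*\|_\mu\le C\epsilon m^{-1/2}$.
As every mass is $1/m$, each entry of $h'-h^*$ is at most $C\epsilon$ in absolute value.
Each multiplier therefore differs from its reference value by $O(\epsilon+1/m)$.

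For $m\ge m_0$ and large $n$, it follows that $t'_{i_0j_0}<0$, while $t'_{ij}>0$ for every other pair with $a_jy_i>0$.
Hence each $t_i'$ is a stationary response, and near $t_i'$ the convex set coincides with $\cM$.
So $t'$ is a KKT point and a strict local minimizer among networks in the span of the inputs.
Components orthogonal to the inputs only increase the objective, so it is a strict local minimizer of \eqref{eq:P}.
It is not collapsed, because two positive neurons have opposite signs at $x_{i_0}$.
By Theorem~\ref{thm:sharp}(b), it is not globally optimal. \qed

\subsection{Proofs of Corollaries~\ref{cor:flow} and~\ref{cor:gen}}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
We only need to check that training the first layer brings the loss below $\ell(0)$; the argument is standard, cf.~\cite{FVBSH}.
Since $K$ is non-singular, there is a unit vector $u$ with $\min_iy_iu^\T x_i=:\chi>0$.
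The inner product of $\dot W$ with the unit vector $(a_1u,\dots,a_mu)$ is at least $\gamma\chi\sum_i|\ell'(y_if(x_i))|$.
While the total loss is at least $\ell(0)$, some example has loss at least $\ell(0)/n$, so this sum is bounded away from zero.
The loss decreases at rate $\|\dot W\|_F^2$, and therefore falls below $\ell(0)$ in finite time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Apply Lemma~\ref{lem:loo} to \eqref{eq:affine}, with $s$ and $\epsilon$ tending to zero slowly.
W.h.p.\ the multipliers satisfy $b_i=\bar b+o(1)$ uniformly, where $\bar b:=2/(1+\gamma^2)$.
The network predicts with the sign of $\sum_ib_iy_ix_i^\T x$.
For a fresh input $x=\diag(\lambda)^{1/2}z$, this score is $Sz_1$ plus an independent centered Gaussian of variance $R$, where
\[
 S=\lambda_1\sum_ib_iy_iz_{i1},\qquad R=\sum_{k\ge2}\lambda_k^2\Big(\sum_ib_iy_iz_{ik}\Big)^2 .
\]
By the law of large numbers, $S=\lambda_1n\bar b\,\big((1-2\eta)\sqrt{2/\pi}+o(1)\big)$.
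If every $b_i$ is replaced by $\bar b$, then $R$ has mean at most $\bar b^2n\|\lambda\|_2^2$.
Let $Z$ be the matrix with rows $z_i$.
Lemma~\ref{lem:gram}, applied to the weights $\lambda_k^2$, gives $\|Z\diag(\lambda)^2Z^\T\|\le C(\|\lambda\|_2^2+n\lambda_1^2)$ w.h.p.
Since $\sum_i(b_i-\bar b)^2=o(n)$, we obtain $R=O_P(n\|\lambda\|_2^2)+o_P(n^2\lambda_1^2)$.
Finally, $\|\lambda\|_2^2/\lambda_1^2=d_\infty^2/d_2=o(n)$, so $R/S^2\to0$ in probability.
\end{proof}

\appendix
\section{Probabilistic inequalities}

A random variable $X$ that is sub-Gaussian with parameter $\nu$ satisfies $\Pr(|X|\ge s)\le2e^{-s^2/(2\nu)}$.
We also use the following bound, which is Lemma~8 of~\cite{HMX} in our notation.

\begin{lemma}\label{lem:gram}
There is a universal constant $c>0$ such that, in the general model, for every $s>0$,
\[
 \Pr\Big(\big\|K-\|\lambda\|_1I\big\|\ge s\Big)\le2\cdot9^n\exp\Big(-c\min\Big\{\frac{s^2}{\nu^2\|\lambda\|_2^2},\ \frac{s}{\nu\|\lambda\|_\infty}\Big\}\Big).
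\]
\end{lemma}

\end{document}
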